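# Proof of chaotic shedding of space charge wavefronts in long dc-biased semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the reduced drift-diffusion model of an extrinsic semiconductor is chaotic under dc voltage bias. The result holds for a class of coefficients describing field-enhanced trapping, for open intervals of contact resistivity and bias, and for all sufficiently long samples. The partial differential equation then has positive topological entropy and infinitely many periodic solutions. We derive the finite-dimensional front model from it, including the rule for the birth of fronts, with no fitted parameter. For each $n\ge1$ there are coefficients for which the limiting return map has $n$ positive Lyapunov exponents, and we show that its chaotic orbits are shadowed by exact solutions.

## I. INTRODUCTION

Fronts in a bistable medium move in a simple way until a global constraint couples them. In a semiconductor with an N-shaped current-field characteristic, the constraint is the applied voltage. It lets every charge front act, through the total current, on the contact where new fronts are born. The asymptotic theory of the resulting oscillations was developed by Bonilla and coworkers [1–3], and Ref. [1] predicted that several waves may be shed in one period.

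Cantalapiedra, Bergmann, Bonilla and Teitsworth [4] found numerically that multiple shedding can be chaotic, with one positive Lyapunov exponent. They reproduced this behavior with a front model containing two fitted delays, which they did not derive from the drift-diffusion equation. Chaotic fronts were later found in simulations of superlattices [5]. Amann *et al.* [6,7] explained them by a phenomenological front model equivalent to a switched arrival system of tanks, whose chaotic dynamics was known [8,9]. To our knowledge, it has not been proved that the underlying field equation has chaotic fronts, or that it obeys such birth rules.

Here we prove both statements for the equation of Ref. [4], with coefficients describing field-enhanced trapping. The main difficulties are to show that the contact emits exactly one domain at a time, and that fronts do not blur from one cycle to the next. We take the tank picture from Ref. [6]. We also adapt comparison with traveling waves [10], the hair-trigger argument [11], the description of an interface by two open sets [12], and the idea of covering relations [13].

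Section II introduces the model. Section III states the theorem and studies single wavefronts. Section IV analyzes the asymptotic model, derives it, and completes the proof. Section V discusses the scope of the result.

## II. THE REDUCED DRIFT-DIFFUSION MODEL

The dimensionless field $E(x,t)$ and current $J(t)$ obey [4]

$$E_{xt}+J\frac{K+R}{V^2}\Big(\frac{V'}{K+R}E_t+VE_x+j(E)-J\Big)=\frac{\dot J}{V},\tag{1}$$

$$\frac1L\int_0^LE\,dx=\phi,\qquad E(0,t)=\rho J(t).\tag{2}$$

Here $V(E)$ is the drift velocity, $K(E)$ and $R(E)$ are the ionization and capture coefficients, $\alpha>1$ is the compensation ratio, and $j=V[\alpha K/(K+R)-1]$. We assume the following.

- **(H1)** $V$ is $C^2$, $V'>0$, $V(0+)=0$ and $V(\infty)=\infty$.
- **(H2)** The cross sections $R/V$ and $K/V$ are positive and continuous. They are $C^2$ on an interval $[E_M,E_m]$ and constant on each side of it. The first is nondecreasing and the second is nonincreasing.
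- **(H3)** $j'<0$ on $[E_M,E_m]$, and $j_m=j(E_m)>0$.

Thus $j$ is N-shaped, with local maximum $j_M=j(E_M)$. Put $\beta=\alpha-1$ and $d\tau=J\,dt$, and let $u=\beta+E_x-J/V$ be the density of trapped holes. Equation (1) becomes

$$E_x=u-f_J(E),\qquad u_\tau=g(E,u):=k(E)\,[b(E)-u],\tag{3}$$

where

$$f_J=\beta-\frac JV,\quad k=\frac{K+R}V,\quad b=\frac{\alpha R}{K+R},\quad b-f_J=\frac{J-j}{V}.\tag{4}$$

The function $b$ rises from $u_1=b(E_M)$ to $u_3=b(E_m)<\beta$. By (H2), $g$ is nondecreasing in $E$ for $0\le u\le\alpha$.

Define $E_1(J)$ and $E_3(J)$ by $f_J(E_{1,3})=u_{1,3}$. For $j_m<J<j_M$ they are the outer roots of $j(E)=J$, and $E_2(J)$ denotes the middle root. We take $E_M/j_M<\rho<E_m/j_m$ and define the critical current by $\rho J_c=E_2(J_c)$.

Given a continuous $u$ with values in $[u_1,u_3]$, the field increases with $J$ and satisfies

$$\min\{\rho J,E_1(J)\}\le E\le\max\{\rho J,E_3(J)\}.\tag{5}$$

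Hence the bias determines $J$, and $J$ and $E$ stay in compact subsets of $(0,\infty)$. On these sets $f_J'\ge\mu_0>0$, and $\partial E/\partial J$ lies between two positive constants. So $J$ and $E$ are Lipschitz functions of $u$ in the maximum norm, and $|E_\tau|\le C_0$. All these bounds are uniform in $L$, and in $\rho$ and $\phi$ on compact ranges.

Equation (3) therefore defines a semiflow $S_\tau$. Since $g_u=-k<0$, the compact convex set

$$X=\{u:\ u_1\le u\le u_3,\ \operatorname{Lip}u\le\Lambda\}$$

is forward invariant for a large constant $\Lambda$. This is our phase space. For a given $J(\tau)$, information travels only to the right. We therefore extend the initial data by a constant and solve (3) for all $x\ge0$.

**Lemma 1.** Let the current be prescribed.

(a) Consider a strip whose two sides are fixed or move to the right. A subsolution of (3) stays below a supersolution with an equal or larger current, provided that $E$ is ordered on the left side and $u$ is ordered initially and on the right side, if that side moves.

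(b) Two solutions on $x\ge0$ that differ only in their boundary values differ by at most $Ce^{C\tau-\mu_0x/2}$.

*Proof.* In (a), the positive parts $e,v$ of the differences in $E,u$ satisfy $e_x\le v$ and $v_\tau\le Ce$, with zero inflow data. Gronwall's inequality makes them vanish. In (b), the absolute differences satisfy $e_x\le-\mu_0e+v$ and $v_\tau\le Ce$. Apply Gronwall's inequality to $\sup_x e^{\mu_0x/2}v$. ∎

## III. ANALYTICAL RESULTS

### A. The chaos theorem

We show below that (3) has an increasing front with speed $c_+(J)$ and a decreasing front with speed $c_-(J)$. The ratio

$$\kappa(J)=\frac{c_+}{c_--c_+}$$

decreases to a finite limit $\kappa_M$ as $J\uparrow j_M$. The multiple shedding condition of Refs. [1,4], $2c_+>c_-$ at $J_c$, reads $\kappa(J_c)>1$.

In the variables $y=x/L$ and $s=\tau/L$, a *configuration* is a partition of $(0,1)$ into alternating low-field *gaps* and high-field *domains*. It begins with a gap and ends with a domain. The field is $E_1(J)$ in the gaps and $E_3(J)$ in the domains. The asymptotic model consists of three rules.

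1. The total gap length $G$ fixes the current through
$$G=\Gamma(J):=\frac{E_3(J)-\phi}{E_3(J)-E_1(J)}.\tag{6}$$
2. Fronts move with speeds $c_\pm(J)$, and a gap disappears when its width vanishes.
3. When $G$ rises to $G_c=\Gamma(J_c)$, one domain of zero width is born at $y=0$.

The function $\Gamma$ has positive derivative where $0\le\Gamma\le1$. A *cycle* runs from one birth to the next. Let $\Omega_N$ be the set of sequences in $\{0,\dots,n\}^{\mathbb Z}$ in which the symbol $n$ occurs at least once in every $N$ consecutive places.

**Theorem.** Assume (H1)–(H3) and $n<\kappa_M<n+1$ for an integer $n\ge1$. There is $\rho_1>E_M/j_M$ such that the following holds whenever

$$E_M/j_M<\rho<\rho_1,\qquad 0<G_c<\frac1{n+2}.\tag{7}$$

Fix $N\ge2$ and $\varepsilon>0$, and let $L$ be sufficiently large.

(i) For every $\omega\in\Omega_N$, the asymptotic model has an orbit $(E^\omega,J^\omega)$ whose $i$th cycle begins with gaps $0,\dots,n$, counted from the injecting contact, and closes gap $\omega_i$. Its return map has $n$ positive Lyapunov exponents.

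(ii) Equations (1)–(2) have a solution, defined for all real $t$, such that
$$|J(t)-J^\omega(s(t))|+\int_0^1|E(Ly,t)-E^\omega(y,s(t))|\,dy<\varepsilon$$
for an increasing homeomorphism $s(t)$ of $\mathbb R$. The solution can be chosen periodic if $\omega$ is periodic.

(iii) The semiflow of (1)–(2) on $X$ has infinitely many periodic orbits and topological entropy at least $C/L$, with $C>0$ independent of $L$. The number of distinguishable orbits grows at a rate of at least $(1-1/N)\ln(n+1)$ per cycle.

Section III C gives explicit coefficients for every $n$.

### B. Wavefronts

**Lemma 2.** For $j_m<J<j_M$, Eq. (3) has increasing and decreasing traveling waves joining $(E_1,u_1)$ and $(E_3,u_3)$. Their speeds $c_\pm$ are positive, $c_+$ decreases with $J$, and $c_-$ increases. The waves persist when $g$ is replaced by $g+\eta$ with $|\eta|$ small, and the speeds are $C^1$ in $(J,\eta)$.

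If $E_2(J)<E_*<E_m$, the truncated function $\tilde g=g(\min\{E,E_*\},u)$ gives speeds satisfying

$$\tilde c_+>c_+,\qquad \tilde c_-<c_-.\tag{8}$$

*Proof.* Along an increasing wave of speed $c$, the graph $u=U(E)$ obeys

$$U'=\frac{k\,(U-b)}{c\,(U-f_J)}.\tag{9}$$

Let $U_1$ be the unstable manifold of the saddle $(E_1,u_1)$. On $(E_1,E_2)$ we have $b<f_J<U_1$, so $U_1'>k/c$. The stable manifold of $(E_3,u_3)$ is the line $u=u_3$ for $E\ge E_m$. Its backward continuation $U_3$ satisfies $f_J<b<U_3$ and $0<U_3'<k/c$ on $(E_2,E_m)$.

By (9), the mismatch $U_1(E_2)-U_3(E_2)$ is nonincreasing in $c$. It tends to $+\infty$ as $c\to0$. As $c\to\infty$, $U_3(E_2)\to u_3$, while $U_1(E_2)\to f_J(E_2)<u_3$ because each curve $f_J+\delta$ becomes a barrier. The sets of $c$ with positive and with negative mismatch are open, since the larger branch continues regularly through $E_2$ and solutions of (9) cannot cross. Hence the mismatch vanishes for some $c=c_+$.

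The common value is not $b(E_2)=f_J(E_2)$. Otherwise the slope bounds would give $b'\le k/c\le f_J'$ at $E_2$, contradicting (4) and (H3). So the two branches join regularly.

The same construction works for $g+\eta$. Near the connection the mismatch is $C^1$, and the variational equation for $U_3$ makes its $c$-derivative negative. The implicit function theorem gives the regularity of $c_+$. Raising $J$ moves $E_1$ to the right and lowers the slope (9), so it lowers the mismatch and hence $c_+$. The reflection $(E,u)\to(-E,-u)$ preserves the structure just used and gives $c_-$.

Truncation leaves the branch attached to the low state unchanged up to $E_2$. For the increasing wave, $\tilde U_3(E_*)=b(E_*)<U_3(E_*)$. The mismatch at $c_+$ becomes positive, so $\tilde c_+>c_+$.

For the decreasing wave, the branch attached to the high state lies below $f_J$ and has slope $g/[c(f_J-U)]$. Its truncated version starts above it, on the curve $f_J$, and has no larger slope where they meet. It therefore arrives strictly higher at $E_2$. The reflected mismatch at $c_-$ becomes negative, so $\tilde c_-<c_-$. ∎

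### C. Ignition and the speed ratio

Define

$$\mu=f'_{j_M}(E_M),\quad k_1=k(E_M),\quad \gamma=k_1b'(E_M+),\quad q=\frac{\gamma}{k_1\mu}.$$

By (H3), $q>1$. The roots of $(c\mu+k_1)^2=4c\gamma$ are $c^0_\pm=(k_1/\mu)(\sqrt q\mp\sqrt{q-1})^2$.

The next lemma shows that, near $j_M$, a moderately high field at one point creates a growing domain.

**Lemma 3.** Fix $E_*\in(E_M,E_m)$, $c\in(c_+^0,c_-^0)$ and $C_0$. There are $\eta>0$ and a closed rectangle $\mathcal R$ in the open $(x,\tau)$ quadrant, on which $x/\tau$ is as close to $c$ as desired, with the following property. While

$$J\ge j_M-\eta,\quad E\ge E_M-\eta,\quad u\ge u_1,\quad |E_\tau|\le C_0,$$

the inequality $E(x_0,\tau_0)\ge E_*$ implies $E\ge E_m$ on $(x_0,\tau_0)+l\mathcal R$ for $l=1,2,\dots$.

*Proof.* It suffices to treat $l=1$ and iterate. Put $(x_0,\tau_0)=(0,0)$. By Lemma 1, the solution lies above the one with current $j_M-\eta$, initial value $u_1$ and boundary value $\max\{E_*-C_0\tau,E_M-\eta\}$. By continuous dependence, we need only find a rectangle on which $E>E_m$ for this problem with $\eta=0$.

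Write $e=E-E_M\ge0$ and $v=u-u_1\ge0$. For small $\tau$, $e>0$ at every $x$. Hence $v>0$ for all $\tau>0$.

Choose $\mu'>\mu$, $k'>k_1$, $\gamma'<\gamma$ and $\lambda>0$ with $(c\mu'+k'+\lambda)^2<4c\gamma'$. The linear system

$$\hat e'=-\mu'\hat e+\hat v,\qquad c\hat v'=(k'+\lambda)\hat v-\gamma'\hat e$$

has complex eigenvalues. Its orbit from $(0,1)$ crosses the positive quadrant and reaches $\hat v=0$ at some $\xi_1>0$. On the strip $0\le\xi=x-x_1-c(\tau-1)\le\xi_1$, the pair

$$\delta e^{\lambda(\tau-1)}(\hat e,\hat v)(\xi)$$

is a subsolution for $(e,v)$ as long as $\delta e^{\lambda(\tau-1)}\le\delta_0$, a small constant. Its inflow values on both sides vanish.

Given $D$, choose $\delta$ so small that this subsolution lies below $v$ at $\tau=1$ for all $x_1\in[0,2D]$. At the time $\tau_1$ when its amplitude reaches $\delta_0$, we obtain $v\ge\delta_0$ on $c(\tau_1-1)+[0,2D]$.

By (4), the spatially uniform solution starting at $u_1+\delta_0$ increases to the high state. It has $E>E_m$ from some time $T_1$ on, and $T_1$ does not depend on $D$. For large $D$, Lemma 1 then gives $E>E_m$ on

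$$\mathcal R=\big(c(\tau_1-1)+[D,2D]\big)\times\big(\tau_1+[T_1,T_1+1]\big).$$

Decreasing $\delta$ makes $\tau_1$ large and brings $x/\tau$ close to $c$ on $\mathcal R$. ∎

Let $\bar k=\min k$. Let $\bar\mu$ and $\bar\gamma$ be the best constants in

$$f_{j_M}(E)-u_1\ge\bar\mu(E-E_M),\qquad g(E,u_1)\le\bar\gamma(E-E_M)$$

on $[E_M,E_3(j_M)]$. Put $\bar q=\bar\gamma/(\bar k\bar\mu)\ge q$ and $r(q)=(\sqrt q-\sqrt{q-1})^4$.

**Lemma 4.** We have $r(\bar q)\le\lim_{J\uparrow j_M}c_+/c_-\le r(q)<1$. Also, $c_+>c_-$ for $J$ near $j_m$.

*Proof.* On either front, $e=(E-E_M)^+$ and $v=u-u_1$ satisfy

$$e'\le v-\bar\mu e,\qquad -cv'\le\bar\gamma e-\bar kv.$$

Multiplying by $e^{p\xi}$ and integrating over the wave coordinate $\xi$ gives $(\bar\mu-p)(\bar k+cp)\le\bar\gamma$. This holds for $p>0$ on the decreasing front, where $e$ and $v$ vanish for large $\xi$. It holds for $-\bar k/c<p<0$ on the increasing front, where $e$ vanishes and $v=O(e^{k_1\xi/c})$ near $-\infty$.

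The choice $p=(c\bar\mu-\bar k)/(2c)$ is admissible if $c_->\bar k/\bar\mu$, or if $c_+<\bar k/\bar\mu$, respectively. It gives $(c\bar\mu+\bar k)^2\le4c\bar\gamma$. Thus $c_-$ is at most the larger root of this quadratic, and $c_+$ is at least the smaller root. This proves the lower bound.

Both speeds are now bounded near $j_M$, so Lemma 3 applies to the fronts themselves. It gives $\lim c_+\le c_+^0$ and $\lim c_-\ge c_-^0$, which is the upper bound. The reflected argument gives the statement at $j_m$. ∎

The equation $r(q)=n/(n+1)$ has the root

$$q_n=\frac12+\frac{2n+1}{4\sqrt{n(n+1)}}.$$

Hence $n<\kappa_M<n+1$ whenever $q_{n+1}<q$ and $\bar q<q_n$.

As an example, take $V=E$, $k=1$, $E_M=1$ and $E_m=1+d$. On $[1,1+d]$ let $\beta-b=a_0[1-q(E-1)]$, with $0<a_0<\beta$. Then $\bar q=q/(1-qd)$, so any $q\in(q_{n+1},q_n)$ works when $d$ is small. As $J_c\to j_M$, the bias $\phi=E_m$ gives $G_c\to1-1/\bar q<1/(n+2)$. The interval (7) therefore includes biases in the region of negative differential resistance.

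**Choice of constants.** Fix $E_*\in(E_M,E_m)$ so close to $E_M$ that

$$\theta(J):=\frac{E_*-E_1(J)}{E_3(J)-E_1(J)}<\frac{\kappa(J)-n}{\kappa(J)+1}\tag{10}$$

holds in the limit $J\uparrow j_M$. Since $J_c\to j_M$ as $\rho\downarrow E_M/j_M$, we can choose $\rho_1$ so that, for $J$ in a neighborhood $I$ of $J_c$:

- inequality (10) holds and $n<\kappa(J)<n+1$;
- $E_2(J)<E_*$;
- Lemma 3 applies, by (5).

## IV. ASYMPTOTIC MODEL

### A. Symbolic dynamics

Use the time $\sigma$ defined by $d\sigma=(c_--c_+)\,ds$. Interior gaps then shrink at unit rate, and the gap at the contact grows at rate $\kappa$. With $p$ interior gaps, $dG/d\sigma=\kappa-p$.

A *birth state* $\zeta$ consists of the widths $w=(w_0,\dots,w_n)$, with sum $G_c$, and the left ends of gaps $1,\dots,n$. The newborn domain detaches gap 0 from the contact, so $G$ first decreases. By Lemma 4, $\kappa=n+1$ at some current in $(j_m,J_c)$. The current stays above that value, so $\kappa_c:=\kappa(J_c)\le\kappa<n+1$ throughout.

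Suppose that the narrowest gap has width $a$. It closes at $\sigma=a$, when $G$ has fallen to a value $G(a)$. Then $G$ rises. If no other gap closes, the next birth occurs at

$$T(a)=a+\int_{G(a)}^{G_c}\frac{dG}{\kappa-n},\qquad T'(a)=\frac1{\kappa-n},$$

where the last $\kappa$ is evaluated at $G(a)$. The surviving gaps have each lost $T$, so the new gap has width $w_0'=a+nT$.

We call $\zeta$ *regular* if its gaps and old domains have positive widths, exactly one gap closes up to the next birth, and all fronts stay in $y<1$. This is an open condition. Write $F$ for the return map on regular states.

**Lemma 5.** There are a compact set $Z$ of regular states and $e_0>0$ with the following property. For $\omega\in\Omega_N$ and errors $|e_i|\le e_0$ preserving $\sum_l w_l$, there are $\zeta_i\in Z$ such that

$$\zeta_{i+1}=F(\zeta_i)+e_i\tag{11}$$

and gap $\omega_i$ closes in cycle $i$. The solution commutes with the shift, is continuous in $(\omega,e)$ in the product topology, and satisfies $|\zeta_i(e)-\zeta_i(0)|\le C\sup|e|$.

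*Proof.* Regard $a$ and $T$ as functions of $w_0'\in[0,G_c]$. Their derivatives are $(\kappa-n)/\kappa$ and $1/\kappa$, both at least $\lambda_0=(\kappa_c-n)/(n+1)$. Extend them affinely to $\mathbb R$.

The inverse branch $B_l$ that closes gap $l$ maps $w'$ to the list $(w_1'+T,\dots,w_n'+T)$ with $a$ inserted in place $l$. Its derivative is a column-stochastic matrix. The entries in column 0 are at least $\lambda_0$, and the other columns are unit vectors.

The symbol $n$ removes the oldest gap. Hence every gap present after $M=N(n+1)$ cycles was born during those cycles. In the product of the corresponding $M$ matrices, each column therefore passes through index 0, and every entry is at least $\lambda_0^M$. The product contracts vectors of zero sum, in the $\ell^1$ norm, by the factor $1-(n+1)\lambda_0^M$. This is Doeblin's estimate.

It follows that $w^i=B_{\omega_i}(w^{i+1}-e_i^w)$, where $e_i^w$ is the error in the widths, has a unique bounded solution with the stated dependence on $(\omega,e)$. Each left end is a sum of at most $M$ displacements $w_0'+T$ and errors, so the left ends have the same dependence.

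It remains to check regularity, uniformly in $\omega$, for $e=0$. Since $B_l(0)=0$, the matrix bound gives $w_l\ge\lambda_0^MG_c$. The form of $B_l$, with $a<T$, shows that only the prescribed gap closes. Every old domain has grown for at least one cycle, so its width is bounded below.

Finally, the left end of a gap starts at $y=0$. It moves with speed $\kappa+1\le n+2$ for a time equal to the width of the gap at detachment, which is at most $G_c$. By (7), every gap closes at $y\le(n+2)G_c<1$. Small errors preserve all these properties. ∎

The case $e=0$ proves part (i) of the theorem, because $DF^M$ uniformly expands all $n$ independent width directions.

### B. Derivation from the drift-diffusion equation

Consider a sequence of solutions with $L\to\infty$. A point $(y,s)$ with $y,s>0$ is *high* if $u\to u_3$ uniformly near it, and *low* if $u\to u_1$ uniformly near it. The contact is *clear* at time $s$ if $u\le u_c:=b(\rho J_c)$ on some interval $0\le y\le\ell$ for all large $L$.

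The bias condition is

$$\Gamma(J)=\int_0^1\frac{E_3(J)-E}{E_3(J)-E_1(J)}\,dy.\tag{12}$$

The first equation in (3) forgets upstream data exponentially fast. Hence the integrand tends to 1 at low points and to 0 at high points. It lies in $[-o(1),1+o(1)]$ at all other points with $y>0$.

**Lemma 6.** Suppose that $j_m<J_a\le J\le J_b<j_M$ for $s\ge s_0$, and let $h=s-s_0>0$.

(a) If $(y_1,y_2)$ is high at $s_0$, then $(y_1+c_+(J_a)h,\ y_2+c_-(J_a)h)$ is high for as long as it is nonempty. If it is low, the same holds for the low interval $(y_1+c_-(J_b)h,\ y_2+c_+(J_b)h)$.

It suffices that $u$ be initially within a small fixed $\delta$ of $u_3$ or $u_1$, respectively. That bound persists at points that stay inside the moving interval.

(b) If $J_b<J_c$, then $(0,c_+(J_b)h)$ is low and the contact is clear. If the contact was already clear at $s_0$, the left end $y_1=0$ of a low interval in (a) does not move.

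(c) If $J_a>J_c$, then $E>E_m$ at some fixed $x_0$ after a bounded time $\tau$.

*Proof.* (a) We treat the high case; the other is its reflection. Take the increasing front for $J_a$ and $g-\eta$, with $\eta$ a suitable multiple of $\delta$. Its end states lie strictly below the true ones, and its maximum of $u$ is below $u_3-\delta$. Place it just to the right of $Ly_1$.

Apply Lemma 1 up to $Ly_2$, with the left side of the strip between $Ly_1$ and the front. This gives a lower bound for $E$ at the midpoint of the interval until the front gets there. That bound exceeds the maximum field of the decreasing front for $g-2\eta$. Placed just to the left of $Ly_2$, this second front is a subsolution to the right of the midpoint.

Between the two fronts $E>E_m$, so $u$ relaxes monotonically and exponentially to $u_3$. We can therefore restart at any later time with $\delta$ and $\eta$ arbitrarily small. Repeating over short time steps gives the stated speeds.

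(b), (c) For a constant current, the solutions starting from $u_1$ and from $u_3$ are monotone in time. They converge, locally uniformly, to the unique solution of

$$E_x=\frac{J-j(E)}{V},\qquad E(0)=\rho J.$$

For $J_a>J_c$ this profile tends to $E_3(J_a)$ as $x\to\infty$, which proves (c).

For $J_b<J_c$ the profile stays strictly below $\rho J_c$ and tends to $E_1(J_b)$. Given $\eta>0$, choose $x_0$ large. After a bounded time, $u<u_c$ on $[0,x_0]$, and $E(x_0,\tau)$ lies below the low state for $J_b$ and $g+\eta$. The corresponding increasing front, shifted sufficiently far to the left, is a supersolution on $x\ge x_0$. Letting $\eta\to0$ proves the first claim in (b).

For the second claim, the constant state $(\rho J_c,u_c)$ is a supersolution, so $u\le u_c$ persists on $[0,L\ell]$. At current $J_b$, the uniform solution starting from $u_c$ decays to $u_1$. By Lemma 1, $(0,\ell)$ is low at all later times. Combine this with (a) over short steps. ∎

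The bounds on $J$ needed in Lemma 6 follow by continuation. Suppose that at time $s_0$ the solutions agree with a configuration of current $J_0$, up to an error $\Delta$ in $u$, outside finitely many intervals of total length $O(\Delta)$. Freeze $J$ when it first leaves a small fixed neighborhood of $J_0$. By Lemma 6(a), the undetermined set has length $O(\Delta+h)$ at time $s_0+h$. Until the freezing time, (12) gives

$$|J-J_0|\le C(\Delta+h)+o(1).\tag{13}$$

Thus no freezing occurs when $\Delta+h$ is small, and (13) holds for the true solutions.

Next, pass to a subsequence along which the sets $\{E\ge E_*\}$ converge, in the Kuratowski sense, to a closed set of *seeds* in the $(y,s)$ plane. High points are seeds and low points are not. While $J\in I$, Lemma 3 makes each seed $(y_0,s_0)$ the vertex of an open cone of high points. Applying Lemma 6(a) to sections of this cone near its vertex shows that the whole wedge

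$$c_+(J_a)h<y-y_0<c_-(J_a)h\tag{14}$$

is high.

We say that the sequence is *$\Delta$-close* to an asymptotic orbit at time $s$ if the contact is clear and each domain and gap, shortened by $\Delta$ at its fronts, is high or low, respectively. Domains that have merged are kept as overlapping intervals.

**Lemma 7.** Suppose that the sequence is 0-close, at a time when $G<G_c$, to an asymptotic orbit whose births are regular. Then it remains 0-close, except at the instants of birth.

*Proof.* While $G_c-G$ is large compared with $\Delta$, Lemma 6, estimate (13) and the Lipschitz continuity of $c_\pm$ give

$$\Delta(s+h)\le\Delta(s)+C[\Delta(s)+h]\,h.$$

Letting the step tend to zero yields

$$\Delta(s)\le\Delta(s_0)e^{C(s-s_0)}.\tag{15}$$

This proves the claim between births, including through the closing of a gap.

Now let $s_0$ be a birth time and put $d_c=c_-(J_c)-c_+(J_c)$. By (13), $J=J_c+O(h)$ at time $s_0+h$. The old fronts are therefore located to within $O(h^2)$. The only other undetermined interval is

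$$0<y<(\kappa_c+1)d_ch+O(h^2).$$

Suppose that a fixed small neighborhood of $(0,s_0)$ contains no seed. In this interval the integrand of (12) is then at least $1-\theta(J_c)-O(h)$. Hence, up to $o(1)$,

$$\Gamma(J)\ge G_c+\big[\kappa_c-n-\theta(J_c)(\kappa_c+1)\big]d_ch-O(h^2).$$

The bracket is positive by (10). So $J$ exceeds $J_c$ by a fixed amount during an interval of scaled time. Lemma 6(c) then produces a seed at $y=0$, a contradiction.

Since the set of seeds is closed, $(0,s_0)$ is a seed. By (14), a new domain of width $d_ch-O(h^2)$ is present. Now (12) gives, up to $o(1)$,

$$\Gamma(J)\le G_c-(n+1-\kappa_c)d_ch+O(h^2).$$

Thus $J<J_c$ locally uniformly for small $h>0$. Apply Lemma 6(b) from times decreasing to $s_0$. The contact is clear, and $0<y<c_+(J_c)h$ is low.

The sequence is therefore $O(h^2)$-close to the asymptotic orbit at $s_0+h$, where $G_c-G$ is of order $h$. Apply (15) from that time and let $h\to0$. ∎

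To iterate at a fixed $L$, we must also allow initial fronts of small positive scaled width. Let $u_z$ be the step profile of a configuration $z$, with values $u_1$ and $u_3$. Fix $\ell>0$ smaller than half its first gap. Let $\mathcal U_\epsilon(z)$ be the set of $u\in X$ such that

- $|u-u_z|\le\epsilon$ at scaled distance at least $\epsilon$ from the fronts and from $y=0$;
- $u\le u_c$ for $0\le y\le\ell$.

**Lemma 8.** Let $z$ have current in $I$ and below $J_c$, and let $\epsilon$ be small. Any sequence starting in $\mathcal U_\epsilon(z)$ has a subsequence that, at a time $O(\epsilon)$, is 0-close to a configuration within $O(\epsilon)$ of $z$.

*Proof.* By (13), for times $O(\epsilon)$ the current lies in an interval $[J_a,J_b]\subset I$ of length $O(\epsilon)$, with $J_b<J_c$. Lemma 6(b) takes care of the contact. By (8),

$$c_-(J_a)-\tilde c_-(J_b)\ge\nu>0,$$

with $\nu$ independent of $\epsilon$.

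Consider a decreasing front. Let $Q(s)$ be the left end of the low interval ahead of it, and let $P(s)\le Q(s)$ be the rightmost seed behind that interval. By (14), $P$ advances at rate at least $c_-(J_a)$. By Lemma 6, $Q$ advances at rate at most $c_-(J_b)$.

If $P(s)<Q(s)$, a neighborhood of $(Q(s),s)$ contains no seed. In it $E<E_*$ and $u\le b(E_*)+o(1)$, and the solutions obey the truncated equation. The comparison in Lemma 6(a) is local, so there $Q$ advances at rate at most $\tilde c_-(J_b)$.

Put $D=Q-P\ge0$. Then $D(0+)\le2\epsilon$, and $D(s)-Cs$ is nonincreasing. Almost everywhere, $D'\le-\nu$ where $D>0$ and $D'=0$ where $D=0$. Hence $D=0$ from the time $s_1=2\epsilon/\nu$ on.

After $s_1$, the curve $P=Q$ is Lipschitz and consists of seeds. Their wedges (14) cover

$$P(s_1)+c_+(J_a)(s-s_1)<y<P(s).$$

The original high interval has a right end that advances at rate at least $c_-(J_a)>c_+(J_a)$. It reaches this region within a further time $O(\epsilon)$. From then on the front is a single point.

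For an increasing front, take the right end of the low interval and the leftmost seed beyond it, and use $\tilde c_+>c_+$ in the same way. ∎

### C. Shadowing and proof of the theorem

Let $\psi(\zeta,\vartheta)$ be the configuration at scaled time $\vartheta$ before the birth state $\zeta$. Fix $\vartheta_0$ small and let $\Theta=[\vartheta_0/2,2\vartheta_0]$. For $\vartheta\in\Theta$ and $\zeta$ near $Z\cup F(Z)$, this configuration has $n$ interior gaps and current in $I$. Since $G$ crosses $G_c$ transversally, $(\zeta,\vartheta)$ are local coordinates for configurations.

Let $\mathcal T(\zeta,\vartheta)$ be the time taken by the asymptotic orbit from $\psi(\zeta,\vartheta)$ to $\psi(F\zeta,\vartheta_0)$.

**Lemma 9.** Given $e_0>0$, there is $\epsilon>0$ such that the following holds for all large $L$. If $\zeta\in Z$, $\vartheta\in\Theta$ and $u\in\mathcal U_\epsilon(\psi(\zeta,\vartheta))$, then

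$$S_{L\mathcal T}u\in\mathcal U_{\epsilon/2}(\psi(\zeta',\vartheta')),\qquad |\zeta'-F\zeta|\le e_0,\qquad\vartheta'\in\Theta.$$

Here $(\zeta',\vartheta')$ depends continuously on $(\zeta,\vartheta,u)$. Throughout, the solution stays within $e_0$ of the asymptotic orbit, in current and in the scaled $L^1$ norms of $E$ and $u$.

*Proof.* Surround each front of $\psi(F\zeta,\vartheta_0)$ by a small window of fixed scaled size. In each window, place a front so that the step profile has the same integral as $S_{L\mathcal T}u$. This defines $(\zeta',\vartheta')$ continuously.

Fix $\epsilon$ small, and suppose that the claim fails along a sequence $L\to\infty$. By compactness we may assume that $(\zeta,\vartheta)$ converges. By Lemmas 8 and 7, a subsequence becomes 0-close to an asymptotic orbit within time $O(\epsilon)$ and stays so. That orbit is within $O(\epsilon)$ of the predicted one, uniformly on $Z\times\Theta$. Estimate (13) covers the initial interval and the instants of birth.

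At time $\mathcal T$, the computed fronts converge to those of this orbit. The contact is clear, and $u$ converges uniformly away from the fronts and $y=0$. All the conclusions therefore hold for large $L$, a contradiction. ∎

*Proof of (ii).* Clamping $u$ between piecewise linear envelopes defines a jointly continuous map $\Pi(z,u)\in\mathcal U_\epsilon(z)$ such that $\Pi(z,u)=u$ for $u\in\mathcal U_{\epsilon/2}(z)$. The envelopes have slopes $O(1/(\epsilon L))$ in $x$, so $\Pi$ takes values in $X$ for large $L$.

Fix $\omega\in\Omega_N$. Consider the compact convex set of all sequences $(e_i,\vartheta_i,u^i)_{i\in\mathbb Z}$ with $e_i$ as in Lemma 5, $\vartheta_i\in\Theta$ and $u^i\in X$, with the product topology.

Given such a sequence, solve (11) and put $z_i=\psi(\zeta_i,\vartheta_i)$. Apply Lemma 9 to $\Pi(z_i,u^i)$, obtaining $(\zeta_i',\vartheta_i')$. Define a new sequence by

$$e_i^{\rm new}=\zeta_i'-F\zeta_i,\qquad\vartheta_{i+1}^{\rm new}=\vartheta_i',\qquad u^{i+1}_{\rm new}=S_{L\mathcal T_i}\Pi(z_i,u^i),$$

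where $\mathcal T_i=\mathcal T(\zeta_i,\vartheta_i)$. This is a continuous map of the set into itself. By the Schauder–Tychonoff theorem it has a fixed point.

At the fixed point, (11) gives $\zeta_i'=\zeta_{i+1}$, and also $\vartheta_i'=\vartheta_{i+1}$. Hence $u^{i+1}\in\mathcal U_{\epsilon/2}(z_{i+1})$ for every $i$, so $\Pi$ acts as the identity. Thus

$$u^{i+1}=S_{L\mathcal T_i}u^i\qquad(i\in\mathbb Z),$$

which is an exact solution for all times. Lemmas 5 and 9 give the estimate in (ii) when $e_0$ and $\vartheta_0$ are small. For periodic $\omega$, apply the same argument to sequences of the same period. ∎

*Proof of (iii).* The step profiles of the orbits in (i) form a compact subset of $L^1(0,1)$, a continuous image of the suspension of $\Omega_N$. A profile determines its future. It therefore determines its *phase*, defined modulo 1 as the width of the contact gap divided by the width that gap will have at the next birth. By compactness, the phase is continuous.

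At phase 0 the profile also determines the next symbol, which is the index of the narrowest gap. Different symbols correspond to disjoint compact sets of profiles. Hence there is $\delta>0$ such that two asymptotic orbits that start at phase 0 and stay within $\delta$, under any increasing time changes, keep nearby lifted phases and have the same symbols.

Choose the shadowing error in $u$ below $\delta/3$. Each cycle lasts a time $t=O(L)$. Solutions whose first $p$ symbols differ are therefore $\delta/3$-separated within a time $O(pL)$.

Putting the symbol $n$ at the multiples of $N$, and arbitrary symbols elsewhere, gives at least $(n+1)^{p(1-1/N)-1}$ such solutions. This proves the entropy bounds. The same separation shows that periodic sequences that are not shifts of each other give distinct periodic orbits. ∎

## V. CONCLUSION

The chaotic shedding found numerically in Ref. [4] is a provable property of the reduced drift-diffusion equation. For the coefficients considered here, the front model is its exact long-sample limit along the orbits of the theorem, and no birth delay needs to be fitted.

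The complexity is set by $n=\lfloor c_+/(c_--c_+)\rfloor$ at the critical current. Along these orbits up to $n+1$ detached domains coexist, however long the sample is. The limiting return map has $n$ expanding directions, and the lower bound on the entropy per shedding event approaches $\ln(n+1)$ as $L\to\infty$. Since $n$ is arbitrary, the shedding mechanism is not restricted to the single unstable direction reported in Ref. [4].

The result has definite limits. Hypothesis (H2) does not include the fitted p-Ge coefficients of Ref. [4], and Lemma 4 shows that the negative slope of $j$ just beyond its maximum must be shallow. The resistivity must lie near the lower end of the Gunn range, and the bias must be high enough that fronts annihilate inside the sample. The Lyapunov exponents are those of the limiting map. We do not show that the chaotic set attracts nearby solutions, and we give no explicit bound on the required length.
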